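\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,cite}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Gr}{\mathcal{G}}

\begin{document}

\title[Conductive transmission eigenfunctions at singular points]{On the vanishing of conductive transmission eigenfunctions at singular points of Lipschitz domains and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the boundary behaviour of transmission eigenfunctions with a conductive boundary condition. They are known to vanish at certain corners, provided that they are H\"older continuous or can be approximated by Herglotz waves at a prescribed rate. We assume only that they belong to $H^1$. First, on any Lipschitz domain in $\R^n$ with a continuous nonvanishing conductive parameter, we prove that they vanish at $\mathcal H^{n-2}$-almost every singular boundary point. In the plane this means every singular point. Second, on Lipschitz polyhedra we prove pointwise vanishing at every edge and vertex, convex or not, for merely measurable coefficients, and we find the optimal order at plane corners. Third, we show that the exceptional set cannot be avoided when $n\ge3$. There are $H^1$ eigenfunctions with constant coefficients which blow up at a conical vertex, and even on a set of singular points of Hausdorff dimension $n-2$. These results rest on a sharp comparison of the eigenfunctions with a positive harmonic function. We also treat interior transmission eigenfunctions, and give an application to shape recovery from a single far-field measurement.
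\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain with exterior unit normal $\nu$, and $V\in L^\infty(\Omega)$, $\eta\in L^\infty(\partial\Omega)$ are complex-valued. We put $q=1+V$ and study solutions $v,w\in H^1(\Omega)$ of
\begin{equation}\label{eq:main}
\begin{cases}
\Delta w+k^2qw=0&\text{in }\Omega,\\
\Delta v+k^2v=0&\text{in }\Omega,\\
w=v,\quad\partial_\nu w=\partial_\nu v+\eta v&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $k>0$. Nontrivial solutions are called conductive transmission eigenfunctions, and interior transmission eigenfunctions when $\eta\equiv0$. We refer to \cite{BHK,CVsurvey} for their spectral theory and their role in scattering. A function $y$ is said to \emph{vanish} at $z\in\partial\Omega$ if
\begin{equation}\label{eq:van}
\lim_{r\to0}\fint_{B_r(z)\cap\Omega}|y|\rmd x=0 .
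\end{equation}

Following the discovery that corners scatter \cite{BPS}, the vanishing of interior transmission eigenfunctions at corners was proved under additional regularity assumptions in \cite{BL,B} and examined numerically in \cite{BLLW}. More recently, Bl\aa sten and Pohjola \cite{BP} studied their growth at plane corners through the corner asymptotics of the biharmonic equation. The conductive problem was taken up by Diao, Cao and Liu. Their main result \cite[Theorem 2.1]{DCL} gives \eqref{eq:van} for $v$ at a straight plane corner of angle different from $\pi$, when $\eta$ is H\"older continuous and $\eta(z)\ne0$. It makes three further assumptions on the eigenfunctions: $qw$ is H\"older continuous, $v-w$ is $H^2$ in an annular sector, and there are Herglotz waves $v_j$ with kernels $g_j$ such that
\[
\|v-v_j\|_{H^1}\le j^{-1-\Upsilon},\qquad\|g_j\|_{L^2}\le Cj^{\varrho},\qquad\Upsilon>0,\quad0<\varrho<1 .
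\]
They also treat straight edges in $\R^3$. Deng, Duan and Liu \cite{DDL} removed the $H^2$ assumption and weakened the rates. Diao, Fei and Liu \cite{DFL} replaced the assumption on $qw$ by $q\in H^2$ at convex plane corners, and included convex conic and polyhedral corners in $\R^3$. All these results for $\eta(z)\neq0$ require either a Herglotz approximation rate or the H\"older continuity of $v$, and it was suggested in \cite{DDL} that non-vanishing eigenfunctions be sought with regularity between $H^1$ and $C^\alpha$.

The natural question is whether \emph{every} $H^1$ eigenfunction vanishes at \emph{every} singular boundary point. We call $z$ singular if no blow-up of $\Omega$ at $z$ is a half-space. This includes all corners, edges and vertices, whether straight or curved, convex or re-entrant. For continuous nonvanishing $\eta$ and arbitrary $V\in L^\infty$ we answer the question in every dimension.
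\begin{itemize}
\item \emph{For $n=2$ the answer is yes. For general $n$, both $v$ and $w$ vanish at all singular points outside a set of zero $\mathcal H^{n-2}$ measure} (Theorem \ref{thm:main}).
\item \emph{For $n\ge3$ the answer is no, and the exponent $n-2$ is optimal.} With constant $V$ and $\eta$, an $H^1$ eigenfunction can blow up at a re-entrant conical vertex, or on a set of singular points of dimension $n-2$ (Theorem \ref{thm:sharp}).
\item \emph{There are no exceptional points on convex domains or on Lipschitz polyhedra} (Corollary \ref{cor:cone} and Theorem \ref{thm:poly}). Here $\eta$ need only be bounded away from zero. At a plane corner of angle $\omega$ the optimal vanishing order is $\pi/\omega-1$ if $\omega<\pi$, and $2\pi/\omega-1$ if $\omega>\pi$.
\end{itemize}
The first statement also holds for $\eta\equiv0$ when $V$ is continuous and nonvanishing. In that case we do not know whether the size of the exceptional set is optimal.

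We do not use complex geometrical optics solutions. Let $G$ be a positive harmonic function vanishing on $\partial\Omega$ near $z$. We show in Theorem \ref{thm:structure} that $(w-v)/G$ has continuous boundary values $c$, and that there are two alternatives. If $c(z)=0$, then $v$ vanishes at $z$ at a H\"older rate. If $c(z)\ne0$, then $v$ is comparable in the mean with $G/\dist(\cdot,\partial\Omega)$. The $H^1$ regularity is used only to analyse the second alternative.

Several ideas are borrowed. Comparing a solution with its harmonic replacements on dyadic cylinders is the device by which De Silva and Savin \cite{DS} obtain boundary Harnack principles for scalar equations with lower order terms. We adapt it to a system coupled through the boundary, and combine it with the method of Alt, Caffarelli and Friedman \cite{ACF}. Free boundary methods were brought to non-scattering problems by Cakoni and Vogelius \cite{CV} and by Salo and Shahgholian \cite{SS}, and to Bernoulli-type conditions in \cite{KSS}. There $v$ is an incident wave, hence smooth across $\partial\Omega$, whereas here the lack of regularity of $v$ is the main difficulty. Lemma \ref{lem:rigid} is a variant of Caffarelli's theorem on Lipschitz free boundaries \cite{Ca}, which we prove by the hodograph transform of \cite{KN}. Lemma \ref{lem:exist} is modelled on the positivity of the first biharmonic Steklov eigenfunction; see \cite{BFG}.

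Section \ref{sec:2} contains the comparison with $G$. Sections \ref{sec:3} and \ref{sec:4} establish the vanishing at general singular points and at corners, respectively. The examples are constructed in Section \ref{sec:5}, and Section \ref{sec:6} concerns the inverse problem. The results of Sections \ref{sec:2}--\ref{sec:4} are local: they use \eqref{eq:main} only near the point considered.

\section{Boundary behaviour of conductive transmission eigenfunctions: Lipschitz domains}\label{sec:2}

We choose coordinates in which $\Omega$ coincides locally with $D=\{x_n>\varphi(x')\}$, where $\varphi:\R^{n-1}\to\R$ has Lipschitz constant $L$. Let $d(x)=x_n-\varphi(x')$. For $z\in\partial D$ put
\[
Q_r(z)=\{|x'-z'|<r,\ 0<d(x)<r\},\qquad\Gamma_r(z)=\{|x'-z'|<r,\ d(x)=0\},
\]
\[
[y]_r=\Big(\fint_{Q_r(z)}|y|^2\rmd x\Big)^{1/2},\qquad\langle y\rangle_r=\Big(\fint_{\Gamma_r(z)}|y|^2\rmd\sigma\Big)^{1/2}.
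\]
We omit $z$ when it is fixed. The $Q_r$ are Lipschitz domains, uniformly after scaling, and $Q_{r/C}\subset B_r(z)\cap D\subset Q_{Cr}$. Thus $[y]_r\to0$ implies \eqref{eq:van}. We say that $y$ has \emph{boundary values} $b$ on $\Gamma_r$ if $y(\cdot+te_n)\to b$ in $L^2_{\rm loc}(\Gamma_r)$ as $t\downarrow0$. For $y\in H^1$ these are given by the trace. We write $A\approx B$ for $C^{-1}B\le A\le CB$.

Let $G$ be a positive harmonic function in $D$ vanishing on $\partial D$; it is unique up to a factor. Put $g(r)=g_z(r)=G(z+re_n)$. We use the following classical facts. The constants in them, including $\beta,\gamma\in(0,1)$, depend only on $n$ and $L$.

\smallskip
\noindent\textbf{(F1)} (Carleson estimate and boundary Harnack principle \cite{JK2,CS}.) We have $\sup_{Q_r}G\approx[G]_r\approx g(r)\approx g(2r)$, and $g(s)\le C(s/r)^\beta g(r)$ for $s\le r$. Let $h\in L^2(Q_r)$ be harmonic and vanish on $\Gamma_r$, continuously or in the $H^1$ sense. Then $h/G$ extends continuously to $\Gamma_r$, and $c_h:=(h/G)(z)$ satisfies
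\[
|c_h|\le C\frac{[h]_r}{g(r)},\qquad[h-c_hG]_s\le C\Big(\frac sr\Big)^\gamma\frac{g(s)}{g(r)}[h]_r\qquad(s\le r).
\]
If $h\ge0$, then $h\approx c_hG$ in $Q_{r/2}$.

\smallskip
\noindent\textbf{(F2)} (\cite{Ca}, \cite[Chapter 11]{CS}, applied at every scale.) $\partial_nG\approx|\nabla G|\approx G/d$ in $D$.

\smallskip
\noindent\textbf{(F3)} (\cite{Da}.) On a bounded Lipschitz domain, the harmonic extension $Hb$ of $b\in L^2$ of the boundary has nontangential limits $b$, and its nontangential maximal function is bounded in $L^2$ by $C\|b\|_{L^2}$. The operator $H$ preserves positivity, and gives the $H^1$ solution when $b\in H^{1/2}$. On $Q_r$ we have $[Hb]_r^2\le C\fint_{\partial Q_r}|b|^2$.

\smallskip
\noindent\textbf{(F4)} Let $u\in H^1(Q_r)$, $\Delta u\in L^2(Q_r)$ and $u=0$ on $\Gamma_r$. Then $\partial_\nu u\in L^2_{\rm loc}(\Gamma_r)$, the gradient $\nabla u$ has boundary values $(\partial_\nu u)\nu$, and
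\[
\langle\partial_\nu u\rangle_{r/2}\le C\big(r^{-1}[u]_r+r[\Delta u]_r\big).
\]
(Cut off $u$, subtract a Newtonian potential, and apply the theorem of Jerison and Kenig \cite{JK1} on harmonic functions with $H^1$ boundary data.)

\smallskip
\noindent\textbf{(F5)} (\cite{Da,JK2}.) $\fint_{\Gamma_r}|\partial_\nu G|\rmd\sigma\approx\langle\partial_\nu G\rangle_r\approx g(r)/r$.

\begin{lemma}\label{lem:tele}
Suppose that $y,\Delta y\in L^2(Q_{2r})$ and that $y$ has boundary values on $\Gamma_{2r}$. Put $r_j=2^{-j}r$, $g_j=g(r_j)$ and $\varepsilon_j=r_j^2[\Delta y]_{r_j}+\langle y\rangle_{r_j}$. Then for all $m\ge0$,
\[
\frac{[y]_{r_m}}{g_m}\le C\Big(\frac{[y]_r}{g_0}+\sum_{j=0}^m\frac{\varepsilon_j}{g_j}\Big),\qquad C=C(n,L).
\]
\end{lemma}

\begin{proof}
Replacing $y$ by $y(\cdot+te_n)$ and letting $t\downarrow0$ at the end, we may assume $y\in H^1(Q_r)$. Let $0\le\zeta_j\le1$ be Lipschitz, equal to $1$ on $\Gamma_{r_{j+1}}$ and to $0$ on $\partial Q_{r_j}\setminus\Gamma_{r_j}$. Let $f_j\in H^1(Q_{r_j})$ solve $\Delta f_j=\Delta y$ with trace $\zeta_jy$. By (F3) and the energy estimate, $[f_j]_{r_j}\le C\varepsilon_j$. The function $h_j=y-f_j$ is harmonic and vanishes on $\Gamma_{r_{j+1}}$. In $Q_{r_m}$,
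\begin{equation}\label{eq:tele}
y=h_0+\sum_{j<m}(h_{j+1}-h_j)+f_m .
\end{equation}
Since $h_{j+1}-h_j=f_j-f_{j+1}$, (F1) gives $[h_{j+1}-h_j]_{r_m}\le C(g_m/g_j)(\varepsilon_j+\varepsilon_{j+1})$. Likewise $[h_0]_{r_m}\le C(g_m/g_0)([y]_r+\varepsilon_0)$. Adding these bounds proves the lemma.
\end{proof}

The function $G$ may decay more slowly than linearly. The next lemma shows that the following term in the expansion of a harmonic function always decays faster than linearly.

\begin{lemma}\label{lem:gap}
There is $\delta=\delta(n,L)\in(0,\beta)$ with the following properties.
\begin{itemize}
\item[(a)] If $h$ is as in {\rm(F1)} and $c_h=0$, then $[h]_s\le C(s/r)^{1+\delta}[h]_r$ for $s\le r$.
\item[(b)] The real harmonic functions in $D$ which vanish continuously on $\partial D$ and are $O(|x|^{1+\delta/2})$ at infinity form a space of dimension at most one.
\end{itemize}
\end{lemma}

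\begin{proof}
Let $z=0$ and let $h$ be real and as in (F1). Extend $h^\pm$ by zero below the graph, and put $M^\pm(s)=\sup_{Q_s}h^\pm$ and $J^\pm(t)=\int_{B_t}|\nabla h^\pm|^2|x|^{2-n}\rmd x$. By the computation in \cite[Lemma 5.1]{ACF} (see also \cite[Chapter 12]{CS}), $t(J^\pm)'\ge2\alpha^\pm J^\pm$ for a.e.\ $t\le r/C$. Here $\alpha^\pm$ is the characteristic constant of $\{h^\pm>0\}\cap\partial B_t$, that is, the degree of the positive harmonic function in the cone over this set. The Friedland--Hayman inequality \cite{FH} states that a set occupying a fraction $S$ of the sphere has characteristic constant at least $2(1-S)$. Our two sets are disjoint, and they miss the cone $\{x_n<-L|x'|\}$, which occupies a fraction at least $\delta>0$. Hence $\alpha^++\alpha^-\ge2+2\delta$, and $t^{-4-4\delta}J^+J^-$ is nondecreasing.

Subharmonicity and the Poincar\'e inequality give $\sup_{B_t}(h^\pm)^2\le CJ^\pm(2t)$. The Caccioppoli inequality and local boundedness give $J^\pm(r/C)\le C[h]_r^2$. Therefore
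\begin{equation}\label{eq:product}
M^+(s)M^-(s)\le C(s/r)^{2+2\delta}[h]_r^2\qquad(s\le r/2).
\end{equation}
We may decrease $\delta$ so that $\delta<\beta$.

For (a) it suffices to treat real $h$ and $s\le r/4$. In $Q_{2s}$ write $h=h_1-h_2$, where $h_1,h_2\ge0$ are harmonic with boundary data $h^+,h^-$. Since $c_{h_1}=c_{h_2}$, (F1) gives $h_1\approx h_2$ in $Q_s$. Thus $\sup_{Q_s}|h|\le C\min\{M^+(2s),M^-(2s)\}$, and \eqref{eq:product} applies.

For (b), let $r\to\infty$ in \eqref{eq:product}. It follows that every element of the space has one sign, so a nonzero element has no zero in $D$. Evaluation at a point of $D$ is therefore injective.
\end{proof}

For the examples in Section \ref{sec:5} it is useful to allow solutions that are not yet known to be in $H^1$.

\begin{definition}
We call $(v,w)$ an \emph{$L^2$ pair} in $Q_R(z_0)$ if $v\in L^2(Q_R)$ has boundary values on $\Gamma_R$, the function $u:=w-v$ is in $H^1(Q_R)$, and
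\begin{equation}\label{eq:u}
\Delta v=-k^2v,\quad\Delta u=-k^2(qu+Vv)\ \text{ in }Q_R,\qquad u=0,\quad\partial_\nu u=\eta v\ \text{ on }\Gamma_R .
\end{equation}
We write $\Phi(r)=\Phi_z(r)=[u]_r+r[v]_r$.
\end{definition}

Every $H^1$ solution of \eqref{eq:main} is an $L^2$ pair near each boundary point. We can now describe all such pairs.

\begin{theorem}\label{thm:structure}
Let $(v,w)$ be an $L^2$ pair in $Q_R(z_0)$, and let $|\eta|\ge\eta_0>0$ on $\Gamma_R(z_0)$. Let $s\le r\le1$ and $Q_{4r}(z)\subset Q_R(z_0)$. Then, with $C=C(n,L,k,\|V\|_\infty,\eta_0)$, the following hold.
\begin{itemize}
\item[(a)] $\Phi(s)/g(s)\le C\Phi(r)/g(r)$, and
\[
|u|+d\,|v|\le C\frac{\Phi(r)}{g(r)}\,G\quad\text{in }Q_{r/4}(z).
\]
\item[(b)] The quotient $u/G$ extends continuously to $\Gamma_R(z_0)$. Its boundary value $c$ satisfies $\eta v=c\,\partial_\nu G$ a.e.
\item[(c)] If $c(z)=0$, then $\Phi(s)\le C(s/r)^{1+\alpha}\Phi(r)$, where $\alpha=\delta/2$.
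\item[(d)] If $c(z)\ne0$ and $\eta$ is continuous at $z$, then $\fint_{Q_s}|v|\approx g(s)/s$ for small $s$, with constants depending on the pair and on $z$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) With $r_j,g_j$ as in Lemma \ref{lem:tele}, put
\[
a_j=[u]_{r_j}/g_j,\qquad b_j=r_j[v]_{r_j}/g_j,\qquad p_j=a_j+b_j .
\]
Then $p_{j+1}\le Cp_j$, and $r_j^2[\Delta u]_{r_j}\le Cr_jp_jg_j$ by \eqref{eq:u}. Lemma \ref{lem:tele} for $u$ gives
\begin{equation}\label{eq:a}
a_m\le Ca_0+C\sum_{j<m}r_jp_j .
\end{equation}
By (F4) and $|\eta|\ge\eta_0$ we have $\langle v\rangle_{r_{j+1}}\le C(a_j+r_jp_j)g_j/r_j$. Lemma \ref{lem:tele} for $v$, started at the radius $r_1$, now gives
\begin{equation}\label{eq:b}
b_m\le C2^{-m}b_0+C\sum_{j<m}2^{j-m}(a_j+r_jp_j).
\end{equation}
Inserting \eqref{eq:a} into \eqref{eq:b}, we find $p_m\le Cp_0+C\sum_{j<m}r_jp_j$. Since $\sum r_j\le2$, the discrete Gronwall inequality yields $p_m\le Cp_0$. This is the first assertion.

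Let $x\in Q_{r/4}(z)$, $t=d(x)$ and $\tilde z=x-te_n$. Interior estimates for \eqref{eq:u} give $|u(x)|+t|v(x)|\le C\Phi_{\tilde z}(2t)$. By the first assertion at $\tilde z$, this is at most $CG(x)\Phi_{\tilde z}(r/2)/g_{\tilde z}(r/2)\le CG(x)\Phi_z(r)/g_z(r)$.

(b) Use \eqref{eq:tele} for $y=u$. Now $[f_j]_{r_j}\le Cr_jp_0g_j$. Put $c_j=c_{h_j}$. By (F1), $|c_{j+1}-c_j|\le Cr_jp_0$. Hence $c_j$ converges to a number $c(z)$, and
\begin{equation}\label{eq:cj}
|c_j-c(z)|\le Cr_jp_0 .
\end{equation}
Subtracting from each harmonic term of \eqref{eq:tele} its multiple of $G$, we obtain from (F1)
\[
[u-c(z)G]_{r_m}\le Cp_0g_m\Big(2^{-m\gamma}+\sum_{j\le m}2^{(j-m)\gamma}r_j\Big)\le Cp_0g_m2^{-m\gamma}.
\]
By (a), $|\Delta u|\le Cp_0G/d$ in $Q_{r/4}$. An interior estimate therefore gives
\[
|(u/G)(z+te_n)-c(z)|\le Cp_0(t/r)^\gamma\qquad(t<r/8).
\]
This convergence is locally uniform in $z$, so the extension is continuous. By (F4), $u(\cdot+te_n)/t\to\nu_n\partial_\nu u$ in $L^2_{\rm loc}$, and the same is true of $G$. Hence $\partial_\nu u=c\,\partial_\nu G$.

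(c) By \eqref{eq:cj}, $|c_0|g_0\le Cr\Phi(r)$. Write $u=(h_0-c_0G)+c_0G+f_0$ and apply Lemma \ref{lem:gap}(a) to the first term. This gives
\[
[u]_{r_j}\le C\big(2^{-j(1+\delta)}+2^{jn/2}r\big)\Phi(r).
\]
Multiply \eqref{eq:b} by $g_m$ and use $g_m/g_j\le C2^{(j-m)\beta}$ and $\delta<\beta$. We get
\[
\Phi(2^{-m}r)\le\big(C2^{-m(1+\delta)}+C_mr\big)\Phi(r),
\]
where only $C_m$ depends on $m$. Fix $m$ large. Then $\Phi(2^{-m}r)\le2^{-m(1+\alpha)}\Phi(r)$ for all sufficiently small $r$, and (c) follows by iteration.

(d) The upper bound is contained in (a). Let $P$ and $P_0$ be the harmonic functions in $Q_r$ given by (F3), with data $|\partial_\nu G|$ and $|\nu_n||\partial_\nu G|$ on $\Gamma_r$ and zero on the rest of $\partial Q_r$. The harmonic function $\partial_nG-P_0$ has zero boundary values on $\Gamma_r$. So $[\partial_nG-P_0]_s=O(g(s))$ by Lemma \ref{lem:tele}. Since $P\ge P_0$, (F2) gives $\fint_{Q_s}P\ge C^{-1}g(s)/s$ for small $s$.

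Put $y=v+(c(z)/\eta(z))P$. By (b), (F5) and the continuity of $c/\eta$ at $z$, we have $\langle y\rangle_s=o(g(s)/s)$. Also $s^2[\Delta y]_s=O(sg(s))$. Lemma \ref{lem:tele} gives $[y]_s=o(g(s)/s)$, and the lower bound follows.
\end{proof}

\begin{remark}
If $\eta$ is continuous and nonzero at $z$, Theorem \ref{thm:structure} characterises the vanishing completely: $v$ vanishes at $z$ if and only if $c(z)=0$ or $g_z(r)/r\to0$.
\end{remark}

\section{Vanishing near singular points of conductive transmission eigenfunctions}\label{sec:3}

Take $z=0$. A \emph{blow-up} of $\Omega$ at $z$ is the epigraph $D_\infty$ of a locally uniform limit $\varphi_\infty$ of $\varphi_j(x')=\varphi(r_jx')/r_j$, where $r_j\to0$. Every sequence $r_j\to0$ has a subsequence along which such a limit exists. Recall that $z$ is \emph{singular} if no blow-up at $z$ is a half-space.

\begin{lemma}\label{lem:rigid}
Let $\varphi_j\to\varphi_\infty$ locally uniformly, where the $\varphi_j$ are $L$-Lipschitz and $\varphi_j(0)=0$. Let $G_j$ be the function $G$ of the epigraph $D_j$ of $\varphi_j$, with $G_j(e_n)=1$. Suppose that there is a constant $a$ such that $\langle|\partial_\nu G_j|-a\rangle_R\to0$ for every $R>0$. Then $\varphi_\infty$ is linear.
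\end{lemma}

\begin{proof}
Extend $G_j$ by zero. By (F1), a subsequence converges locally uniformly to the function $G$ of $D_\infty$, with $G(e_n)=1$. The identity $2\int\zeta|\nabla G_j|^2=\int G_j^2\Delta\zeta$, $\zeta\in C_c^\infty(\R^n)$, shows that $\nabla G_j\to\nabla G$ strongly in $L^2_{\rm loc}$. Passing to the limit in (F5) at every boundary point and scale, we get $G\approx a\,d$. Hence $a\approx1$, and by (F2)
\begin{equation}\label{eq:bilip}
C^{-1}\le\partial_nG\le|\nabla G|\le C\quad\text{in }D_\infty .
\end{equation}

The field $X_j=|\nabla G_j|^2e_n-2\partial_nG_j\nabla G_j$ is divergence free in $D_j$. Integrate over $D_j+te_n$ and let $t\downarrow0$, using (F4) and $\nu_n\rmd\sigma=-\mathrm dx'$. This gives
\[
\int_{D_j}X_j\cdot\nabla\zeta\rmd x=\int_{\R^{n-1}}\big(|\partial_\nu G_j|^2\zeta\big)(x',\varphi_j(x'))\rmd x' .
\]
The right side tends to $-a^2\int_{D_\infty}\partial_n\zeta$. Therefore
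\begin{equation}\label{eq:inner}
\int_{D_\infty}\Big((|\nabla G|^2+a^2)\partial_n\zeta-2\partial_nG\,\nabla G\cdot\nabla\zeta\Big)\rmd x=0 .
\end{equation}
By approximation this holds for all compactly supported Lipschitz $\zeta$.

By \eqref{eq:bilip}, $x\mapsto(x',G(x))$ is a bi-Lipschitz map of $\overline{D_\infty}$ onto $\{(x',t):t\ge0\}$. Write its inverse as $x_n=\psi(x',t)$, so that $\psi(\cdot,0)=\varphi_\infty$. We have $\nabla G=(-\nabla'\psi,1)/\psi_t$ and $\mathrm dx=\psi_t\rmd x'\rmd t$. With $\zeta(x)=\xi(x',G(x))$, equation \eqref{eq:inner} becomes
\[
\int_{\{t>0\}}DF(\nabla\psi)\cdot\nabla\xi\rmd x'\rmd t=0,\qquad F(p)=\frac{1+|p'|^2}{p_n}+a^2p_n ,
\]
where $\xi$ need not vanish on $\{t=0\}$. Now
\[
D^2F(p)e\cdot e=\frac{2}{p_n}\Big|e'-\frac{e_n}{p_n}p'\Big|^2+\frac{2e_n^2}{p_n^3}\qquad\text{for }e=(e',e_n).
\]
So $D^2F$ is bounded and uniformly positive on the convex set $\{|p'|\le C,\ C^{-1}\le p_n\le C\}$, which contains the values of $\nabla\psi$.

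For fixed $b\in\R^{n-1}$, the bounded function $\psi(x'+b,t)-\psi(x',t)$ thus solves a uniformly elliptic equation in divergence form with zero conormal derivative. After even reflection it is a bounded entire solution. By the De Giorgi--Moser theorem \cite[Chapter 8]{GT} it is constant. Hence $\varphi_\infty(x'+b)=\varphi_\infty(x')+\varphi_\infty(b)$, and $\varphi_\infty$ is linear.
\end{proof}

The next lemma takes the place of Lemma \ref{lem:rigid} when $\eta\equiv0$.

\begin{lemma}\label{lem:obst}
Let $D$ be a Lipschitz epigraph. Suppose that $U\in H^2_{\rm loc}(\R^n)$ satisfies $\Delta U=\chi_D$, that $U=0$ outside $D$, and that $(\fint_{B_R}|U|^2)^{1/2}=O(R^2\log R)$ as $R\to\infty$. Then $D$ is a half-space.
\end{lemma}

\begin{proof}
We may take $U$ real. By interior estimates, $U\in C^1(\R^n)$ and $\sup_{B_R}|\nabla U|=O(R\log R)$. The derivatives $\partial_iU$ are harmonic in $D$ and vanish outside $D$. By Lemma \ref{lem:gap}(b) they are multiples of a single function. Hence $U$ depends only on $x\cdot e$ for some vector $e$, and so does $\chi_D$. A Lipschitz epigraph with this property is a half-space.
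\end{proof}

We are ready for the main theorem.

\begin{theorem}\label{thm:main}
Let $v,w\in H^1(\Omega)$ solve \eqref{eq:main}. There is a set $Z\subset\partial\Omega$ with $\mathcal H^{n-2}(Z)=0$, so that $Z=\emptyset$ if $n=2$, with the following property. Let $z\in\partial\Omega\setminus Z$ be singular, and assume one of the conditions
\begin{itemize}
\item[(i)] $\eta$ is continuous at $z$ and $\eta(z)\ne0$;
\item[(ii)] $\eta=0$ near $z$, $V$ is continuous at $z$ and $V(z)\ne0$.
\end{itemize}
Then $v$ and $w$ vanish at $z$. The same conclusion holds for $z\in Z$ if $v$ is continuous at $z$.
\end{theorem}

\begin{proof}
Let $Z$ be the set of $z\in\partial\Omega$ where $\limsup_{r\to0}r^{2-n}\int_{B_r(z)\cap\Omega}|\nabla v|^2>0$. Since $|\nabla v|^2\in L^1$, this set is empty for $n=2$, and $\mathcal H^{n-2}(Z)=0$ in general \cite[Section 2.4.3]{EG}.

Take $z=0$, and let $m_r$ be the mean of $v$ over $Q_r$. If $z\notin Z$, the Poincar\'e and trace inequalities give $[v-m_r]_r+\langle v-m_r\rangle_r\to0$. This also holds if $v$ is continuous at $z$. Consequently $|m_{2r}-m_r|\to0$, and
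\begin{equation}\label{eq:osc}
[v-m_r]_{Rr}+\langle v-m_r\rangle_{Rr}\to0\quad\text{as }r\to0,\quad\text{for each }R\ge1 .
\end{equation}
It suffices to prove that $m_r\to0$ and $[u]_r\to0$. Suppose that $|m_{r_j}|\ge\varepsilon>0$ for some $r_j\to0$, and pass to a subsequence with a blow-up $D_\infty$. In each case we show that $[u]_r\to0$, and that $D_\infty$ is a half-space, which is a contradiction.

\smallskip
\emph{Case} (i). Theorem \ref{thm:structure} applies near $z$. Part (a) gives $[u]_r\le Cg(r)\to0$, and part (c) shows that $c(z)\ne0$. Put $\mu_j=g(r_j)/r_j$. By part (a), $\varepsilon\le|m_{r_j}|\le C\mu_j$. Along a subsequence, $m_{r_j}/\mu_j\to m_*$. By part (b), the functions $G_j(x)=G(r_jx)/g(r_j)$ satisfy
\[
|\partial_\nu G_j|(x)=\Big|\frac{\eta(r_jx)}{c(r_jx)}\Big|\,\frac{|v(r_jx)|}{\mu_j}\qquad\text{on bounded parts of }\partial D_j,\text{ for large }j .
\]
Since $\mu_j\ge\varepsilon/C$, \eqref{eq:osc} shows that Lemma \ref{lem:rigid} applies with $a=|m_*\eta(z)/c(z)|$. So $D_\infty$ is a half-space.

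\smallskip
\emph{Case} (ii). Extend $u$ and $v$ by zero below the graph. Since $u$ has zero Cauchy data, $\Delta u=-k^2(qu+Vv)$ holds in a full neighbourhood of $0$, and $u$ is $H^2$ there. Write $\|y\|_\rho=(\fint_{B_\rho}|y|^2)^{1/2}$. Every $y\in H^2(B_1)$ which vanishes on $\{x_n<-L|x'|\}$ satisfies
\[
\|y\|_{1/2}\le\tfrac1{32}\|y\|_1+C\|\Delta y\|_1 .
\]
Indeed, otherwise compactness would give a nonzero harmonic function vanishing on an open cone. After scaling we obtain, for $\rho\le\rho_0$ with $\rho_0$ small,
\[
\|u\|_{\rho/2}\le\tfrac1{16}\|u\|_\rho+C\rho^2\|v\|_\rho .
\]
By \eqref{eq:osc}, $\|v\|_\rho\le C(1+|m_r|+\log(\rho/r))$ for $r\le\rho\le\rho_0$. Iterating, we get
\begin{equation}\label{eq:quad}
\|u\|_\rho\le C\rho^2\big(1+|m_r|+\log(\rho/r)\big)\qquad(r\le\rho\le\rho_0).
\end{equation}
As $m_r=O(|\log r|)$, this gives $[u]_r\to0$. Now put
\[
U_j(x)=-\frac{u(r_jx)}{k^2V(z)m_{r_j}r_j^2}.
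\]
By \eqref{eq:quad}, $\|U_j\|_R\le CR^2(1+\log R)$ for $1\le R\le\rho_0/r_j$. By \eqref{eq:osc} and \eqref{eq:quad}, $\Delta U_j\to\chi_{D_\infty}$ in $L^2_{\rm loc}$. A subsequence of $U_j$ converges weakly in $H^2_{\rm loc}$ to a function as in Lemma \ref{lem:obst}. So $D_\infty$ is a half-space.
\end{proof}

\begin{remark}
The condition $\eta(z)\ne0$ in (i) cannot be dropped, even if $V(z)\ne0$. Let $\Omega=\{\ell_1,\ell_2,\ell_3>0\}$ be an equilateral triangle, with $\ell_i$ affine. Put $v=e^{ikx_1}$, $u=\varepsilon\ell_1\ell_2\ell_3$ and $w=u+v$, with $\varepsilon>0$ small. Then \eqref{eq:main} holds with $V=-(\Delta u+k^2u)/(k^2w)$ and $\eta=\partial_\nu u/v$. Here $V$ is smooth and $\eta$ is Lipschitz. At the corners $\eta=0$, $V\ne0$ and $|v|=1$.
\end{remark}

\section{Vanishing near corners: convex and polyhedral cases}\label{sec:4}

In this section $v,w\in H^1(\Omega)$ solve \eqref{eq:main}, and $|\eta|\ge\eta_0>0$ near the point considered. No continuity of $\eta$ or $V$ is assumed. The \emph{exponent} of a Lipschitz cone is the degree of the positive homogeneous harmonic function in the cone which vanishes on its boundary. A wedge of opening $\omega$ has exponent $\pi/\omega$, and a cone strictly contained in a half-space has exponent greater than $1$.

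\begin{corollary}\label{cor:cone}
If, near $z$, the domain $\Omega$ is contained in a Lipschitz cone with vertex $z$ and exponent $\lambda$, then $[v]_r+[w]_r=O(r^{\lambda-1})$. In particular, $v$ and $w$ vanish at every singular point of a convex domain.
\end{corollary}

\begin{proof}
The maximum principle and the boundary Harnack principle in the cone give $G\le C|x-z|^\lambda$ near $z$. Apply Theorem \ref{thm:structure}(a). At a singular point, a convex domain has two supporting hyperplanes, so it lies in a wedge of opening less than $\pi$.
\end{proof}

\begin{theorem}\label{thm:poly}
Suppose that $\varphi$ is piecewise affine, with finitely many pieces, near $z_0$. Let $\Sigma$ be the set of boundary points near which $\varphi$ is not affine, that is, the union of the closed edges, and let $z_0\in\Sigma$. Then there is $\kappa>0$ such that
\begin{equation}\label{eq:poly}
|v(x)|+|w(x)|\le C\dist(x,\Sigma)^\kappa\qquad\text{for }x\in\Omega\text{ near }z_0 .
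\end{equation}
If $n=2$ and the angle at $z_0$ is $\omega\in(0,2\pi)\setminus\{\pi\}$, one can take
\begin{equation}\label{eq:kappa}
\kappa=\frac\pi\omega-1\quad\text{for }\omega<\pi,\qquad\kappa=\frac{2\pi}\omega-1\quad\text{for }\omega>\pi .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: $c=0$ on re-entrant edges.} Let $z$ be an interior point of an $(n-2)$-dimensional edge of opening $\omega>\pi$; for $n=2$ this is a vertex. Let $(\rho,\theta)$ be polar coordinates orthogonal to the edge. Near $z$ we have $G\approx\rho^{\pi/\omega}\sin(\pi\theta/\omega)$ by the boundary Harnack principle. If $c(z)\ne0$, Theorem \ref{thm:structure}(b) and the boundedness of $\eta$ give $|v|\ge C^{-1}\rho^{\pi/\omega-1}$ a.e.\ on the two faces near $z$. But almost every cross-section of $v$ is an $H^1$ function on a plane sector, so its trace lies in $L^p$ for all $p<\infty$. This is a contradiction. By continuity, $c=0$ on the closure $S$ of the union of the re-entrant edges.

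\smallskip
\emph{Step 2: a uniform mean estimate.} We claim that for some $\kappa,r_*>0$,
\begin{equation}\label{eq:mean}
\Phi_z(r)\le Cr^{1+\kappa}\qquad\text{for }z\in\Sigma\text{ near }z_0\text{ and }r\le r_* .
\end{equation}
For $z\in S$ this is Theorem \ref{thm:structure}(c), with any $\kappa\le\alpha$. Let $z\in\Sigma\setminus S$, and let $t$ be the smaller of $r_*$ and the distance from $z'$ to the projection of $S$. For $t\le r\le r_*$, either $r=r_*$ or $Q_r(z)\subset Q_{2r}(\tilde z)$ with $\tilde z\in S$, so \eqref{eq:mean} holds.

On the ball $\{|x'-z'|<t\}$ the function $\varphi$ is convex across every edge, and hence convex. Thus $Q_t(z)$ lies in a wedge with $z$ on its edge and with opening at most $\omega_0<\pi$, where $\omega_0$ is the largest convex dihedral angle. For $r\le t$ it follows that $g_z(r)\le C(r/t)^{\pi/\omega_0}g_z(t)$. Theorem \ref{thm:structure}(a) now gives \eqref{eq:mean} with $\kappa=\min\{\alpha,\pi/\omega_0-1\}$.

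\smallskip
\emph{Step 3: \eqref{eq:mean} implies \eqref{eq:poly}.} Let $d=d(x)$ and $z=x-de_n$. Choose $\tilde z\in\Sigma$ minimising $t=|z'-\tilde z'|$, so that $\dist(x,\Sigma)\approx t+d$. If $d\ge t/8$, then Theorem \ref{thm:structure}(a) in $Q_{40d}(\tilde z)$ gives $|u(x)|+d|v(x)|\le Cd^{1+\kappa}$. If $d<t/8$, then $\Gamma_t(z)$ is flat, so $G(x)\le C(d/t)g_z(t)$. Theorem \ref{thm:structure}(a) in $Q_t(z)$ gives
\[
|u(x)|+d|v(x)|\le C(d/t)\Phi_z(t)\le C(d/t)\Phi_{\tilde z}(2t)\le Cd\,t^\kappa .
\]

\smallskip
\emph{Step 4: the plane.} Here $g(r)\approx r^{\pi/\omega}$ at the vertex. If $\omega<\pi$, Theorem \ref{thm:structure}(a) gives \eqref{eq:mean} with $\kappa=\pi/\omega-1$.

Let $\omega>\pi$. We use only that $c(z_0)=0$. By Theorem \ref{thm:structure}(c), $[\Delta u]_r$ is bounded. So in \eqref{eq:tele} for $u$ we have $[f_j]_{r_j}\le Cr_j^2$, and
\[
|c_m|\le C\sum_{j\ge m}r_j^2/g_j\le Cr_m^2/g_m .
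\]
By separation of variables, a function $h$ as in (F1) satisfies $[h-c_hG]_s\le C(s/r)^{2\pi/\omega}[h]_r$. Since $2\pi/\omega<2$, we obtain from \eqref{eq:tele}, with the initial radius fixed,
\[
[u]_{r_m}\le Cr_m^{2\pi/\omega}+C\sum_{j\le m}2^{(j-m)2\pi/\omega}r_j^2\le Cr_m^{2\pi/\omega}.
\]
Multiplying \eqref{eq:b} by $g_m$ and using $2\pi/\omega<1+\pi/\omega$, we get
\[
r_m[v]_{r_m}\le Cr_m^{1+\pi/\omega}+C\sum_{j<m}2^{(j-m)(1+\pi/\omega)}r_j^{2\pi/\omega}\le Cr_m^{2\pi/\omega}.
\]
This is \eqref{eq:mean} with $\kappa=2\pi/\omega-1$.
\end{proof}

\section{Non-vanishing conductive transmission eigenfunctions}\label{sec:5}

In this section $V>0$ and $\eta<0$ are arbitrary constants, and the transmission conditions hold on the whole boundary. The first lemma shows, together with Theorem \ref{thm:structure}(d), that the bound in Theorem \ref{thm:structure}(a) is attained at every boundary point of every Lipschitz domain.

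\begin{lemma}\label{lem:exist}
There are $k>0$ and a solution of \eqref{eq:main} which is an $L^2$ pair near every boundary point and has $v>0$, $u>0$ in $\Omega$ and $c>0$ everywhere. If $\Omega$ is symmetric about $\{x_1=0\}$ and $\Omega^+=\Omega\cap\{x_1>0\}$ is connected, there is also such a solution, with another $k$, which instead is odd in $x_1$ and has $u>0$ in $\Omega^+$.
\end{lemma}

\begin{proof}
Let $\Gr$ be the inverse of the Dirichlet operator $-\Delta$ in $\Omega$. Let $\mu$ be the first eigenvalue and $\phi>0$ the normalised eigenfunction. The operator $H:L^2(\partial\Omega)\to L^2(\Omega)$ is compact. Indeed, by (F3) the $L^2$ norm of $Hb$ on a boundary layer of width $t$ is at most $Ct^{1/2}\|b\|_{L^2}$. By Green's formula, $H^*f=-\partial_\nu\Gr f$.

For $0\le\tau<\mu$, the operators $R_\tau=(I-\tau\Gr)^{-1}=\sum_j\tau^j\Gr^j$ commute, are positive definite and preserve positivity. For $k^2q<\mu$ and $b\in L^2(\partial\Omega)$ put
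\[
v=R_{k^2}Hb,\qquad u=k^2V\Gr R_{k^2q}v .
\]
Then $v=Hb+k^2\Gr v$ has boundary values $b$, the differential equations in \eqref{eq:u} hold, $u\in H_0^1(\Omega)$, and
\[
-\partial_\nu u=T_kb,\qquad T_k=k^2VH^*R_{k^2q}R_{k^2}H .
\]
The operator $T_k$ is compact, self-adjoint and nonnegative, and it preserves positivity. It is norm continuous in $k$, and $T_0=0$. Moreover
\[
(T_k1,1)\ge k^2V(1-k^2q/\mu)^{-1}(H1,\phi)^2\to\infty\quad\text{as }k^2q\uparrow\mu .
\]
So $\|T_k\|=-\eta$ for some $k>0$. If $b$ maximises the Rayleigh quotient of $T_k$, then so does $|b|$. Hence there is a nonzero $b\ge0$ with $T_kb=-\eta b$, that is, $\partial_\nu u=\eta v$. Now $v\ge Hb>0$, and $u$ is positive and superharmonic. It dominates its harmonic replacement in each $Q_r(z)$, so $c(z)>0$ by (F1).

For the second assertion, restrict all operators to odd functions. They preserve positivity on the side $\{x_1>0\}$, by the maximum principle in $\Omega^+$. Repeat the argument with $\mu$ the first eigenvalue of $\Omega^+$, and with $\operatorname{sign}x_1$ in place of $1$.
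\end{proof}

\begin{lemma}\label{lem:H1}
Let $E\subset\partial\Omega$ be nonempty and closed with $\sigma(E)=0$, and put $\rho=\dist(\cdot,E)$. Suppose that for $z\in\partial\Omega\setminus E$ the sets $(\partial\Omega-z)/\rho(z)$ are graphs with uniformly bounded $C^2$ norms in a ball of fixed radius. If a pair from Lemma \ref{lem:exist} satisfies $\int_\Omega\rho^{-4}|u|^2\rmd x<\infty$, then $v,w\in H^1(\Omega)$.
\end{lemma}

\begin{proof}
Cover $\Omega$, with bounded overlap, by balls of radius comparable to $\rho$. The scaled interior and boundary $H^2$ estimates \cite[Chapter 8]{GT} give
\[
\int_\Omega\big(|D^2u|^2+\rho^{-2}|\nabla u|^2\big)\le C\int_\Omega\big(\rho^{-4}|u|^2+|\Delta u|^2\big)<\infty .
\]
Using a partition of unity, extend $\nu$ to a bounded vector field $N$ with $|\nabla N|\le C/\rho$. Then $\eta^{-1}N\cdot\nabla u$ belongs to $H^1(\Omega)$ and has trace $b$. Hence $Hb\in H^1(\Omega)$, and so $v=Hb+k^2\Gr v\in H^1(\Omega)$.
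\end{proof}

Let $\lambda(\varepsilon)<1$ be the exponent of the re-entrant circular cone $K_\varepsilon=\{x_n>-\varepsilon|x'|\}$. It increases to $1$ as $\varepsilon\downarrow0$.

\begin{theorem}\label{thm:sharp}
In each of the following cases there are a bounded Lipschitz domain $\Omega\subset\R^n$, a number $k>0$ and a solution $v,w\in H^1(\Omega)$ of \eqref{eq:main} with the stated property.
\begin{itemize}
\item[(a)] Let $n=2$ and $\omega\in(0,2\pi)\setminus\{\pi\}$. Then $\Omega$ has a corner of angle $\omega$ at $0$, and $\limsup_{x\to0}|x|^{-\kappa}|v(x)|>0$ for the exponent $\kappa$ in \eqref{eq:kappa}.
\item[(b)] Let $n\ge3$ and $2\lambda(\varepsilon)>4-n$. Then $\Omega$ coincides with $K_\varepsilon$ near $0$, it is smooth elsewhere, and $\fint_{B_r\cap\Omega}|v|\approx r^{\lambda(\varepsilon)-1}\to\infty$ as $r\to0$.
\item[(c)] Let $n\ge3$. Then $\fint_{B_r(z)\cap\Omega}|v|\to\infty$ as $r\to0$ for all $z$ in a set of singular points of Hausdorff dimension $n-2$.
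\end{itemize}
\end{theorem}

\begin{proof}
(a), (b). Take $\Omega$ equal to the sector or cone near $0$ and smooth elsewhere, and let $E=\{0\}$. Denote the exponent of the sector or cone by $\lambda$. The positive pair of Lemma \ref{lem:exist} satisfies $|u|\le C|x|^\lambda$ and $\fint_{Q_r}|v|\approx r^{\lambda-1}$, by Theorem \ref{thm:structure}. By Lemma \ref{lem:H1} it is in $H^1$ if $2\lambda>4-n$. This proves (b), and also (a) for $\omega<\pi$.

For $\omega>\pi$, take $\Omega$ symmetric about the bisector and use the odd pair. Then $c(0)=0$, so Step 4 of the proof of Theorem \ref{thm:poly} gives $[u]_r\le Cr^{2\pi/\omega}$. Since $2\pi/\omega>1$, Lemma \ref{lem:H1} applies. In $\Omega^+$, which has a corner of angle $\omega/2$, the function $u$ is positive and superharmonic. Hence $u\ge C^{-1}|x|^{2\pi/\omega}\sin(2\pi\theta/\omega)$ in $\Omega^+$ near $0$, where $\theta$ is measured from the side. So $|v|=|\partial_\nu u/\eta|\ge C^{-1}|x|^{2\pi/\omega-1}$ on that side.

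\smallskip
(c) \emph{The domain.} Choose $0<s_i\uparrow n-2$, and Ahlfors $s_i$-regular self-similar Cantor sets $F_i$ in the unit ball of $\R^{n-1}=\{x_n=0\}$. Each $F_i$ is porous in $\R^{n-1}$, and its $t$-neighbourhood in $\R^n$ has volume $O(t^{n-s_i})$. With $\delta_i\le1/100$ to be chosen, put
\[
a_i=2^{-i}e_1,\qquad E_i=a_i+2^{-i}\delta_iF_i,\qquad E=\{0\}\cup\bigcup_{i\ge1}E_i,\qquad\rho=\dist(\cdot,E).
\]
Let $\varrho_i$ be the regularised distance to $E_i$ in $\R^{n-1}$ \cite[Chapter VI]{St}. Thus $C_1^{-1}\dist(\cdot,E_i)\le\varrho_i\le C_1\dist(\cdot,E_i)$ and $|D^l\varrho_i|\le C_l'\varrho_i^{1-l}$, with constants independent of $E_i$. Choose $\varepsilon_i\downarrow0$ such that $\lambda_i=\lambda(C_1\varepsilon_i)$ satisfies
\begin{equation}\label{eq:si}
n-s_i>4-2\lambda_i .
\end{equation}
Let $0\le\chi\le1$ be smooth, supported in $\{|x'|<1/4\}$ and equal to $1$ on $\{|x'|\le1/8\}$. Define
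\[
\varphi(x')=-\sum_{i\ge1}\varepsilon_i\,\chi\big(2^i(x'-a_i)\big)\varrho_i(x').
\]
The terms have disjoint supports, $\varphi$ is Lipschitz, and $|D^2\varphi|\le C/\rho$ off $E$. Let $\Omega$ coincide with $D$ in $B_2$ and be smooth elsewhere. Take the positive pair of Lemma \ref{lem:exist}, and normalise $G(e_n)=1$.

\smallskip
\emph{The pair is in $H^1$.} Since $D\subset K_{C_1\varepsilon_1}$, we have $G\le C|x|^{\lambda_1}$ in $B_1$. For $z\in E_i$, the set $D\cap B_{2^{-i}/5}(z)$ lies in $z+K_{C_1\varepsilon_i}$. Hence
\[
G\le C2^{-i\lambda_1}(2^i\rho)^{\lambda_i}\quad\text{in }B^i:=B_{2^{-i}/8}(a_i),
\]
with $C$ independent of $i$ and of the $\delta_j$. In $B^i$ we have $\rho=\dist(\cdot,E_i)$, and so
\[
\int_{B^i\cap D}\rho^{-4}G^2\le C2^{-i(n-4+2\lambda_1)}I_i,\qquad I_i=\int_{B_1}\dist(x,\delta_iF_i)^{2\lambda_i-4}\rmd x .
\]
By \eqref{eq:si}, $n-4+2\lambda_1>0$. Splitting $I_i$ at $|x|=2\delta_i$ and using \eqref{eq:si} again, we get $I_i\le C+A_i\delta_i^{n-4+2\lambda_i}$, where $A_i<\infty$ does not depend on $\delta_i$. Choose $\delta_i$ so small that the last term is at most $1$. Outside the balls $B^i$ we have $\rho\approx|x|$, and $|x|^{2\lambda_1-4}$ is locally integrable. Thus $\int_{B_1\cap D}\rho^{-4}G^2<\infty$. Since $|u|\le CG$ in $B_1\cap D$, Lemma \ref{lem:H1} applies.

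\smallskip
\emph{The points of $E_i$ are singular.} Fix $z\in E_i$. By porosity there is $\theta>0$ such that, for all small $r$, the disc $\{|x'-z'|<r/2\}$ contains a disc $\Delta_r$ of radius $\theta r$ on which $\varphi\le-\theta r$. So every blow-up at $z$ has $\varphi_\infty\le0$, $\varphi_\infty(0)=0$ and $\varphi_\infty\not\equiv0$. Such a function is not linear.

\smallskip
\emph{The eigenfunction blows up at $z$.} The half-ball $B_r^+=B_r(z)\cap\{x_n>0\}$ lies in $D$. Put $m(r)=\inf_{B_r^+}G/x_n$, which is positive by Hopf's lemma. Then $g(r)\ge m(r)r$. Harnack's inequality gives $G\ge C^{-1}m(r)r$ on $\Delta_r\times\{0\}$. The function $G-m(r)x_n$ is nonnegative and harmonic in $B_r^+$. Comparing it with the harmonic measure of $\Delta_r\times\{0\}$ in $B_r^+$, we find $G-m(r)x_n\ge C^{-1}m(r)x_n$ in $B_{r/2}^+$. Thus $m(r/2)\ge(1+C^{-1})m(r)$, and $g(r)/r\to\infty$. By Theorem \ref{thm:structure}(d), $\fint_{Q_r(z)}|v|\to\infty$. Finally, $\bigcup E_i$ has dimension $\sup s_i=n-2$.
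\end{proof}

\section{Unique recovery results for the inverse scattering problem}\label{sec:6}

A conductive scatterer $(\Omega;q,\eta)$ and an entire incident wave $U^i$ give rise to a total field $U\in H^1_{\rm loc}(\R^n)$ with
\[
\begin{cases}
\Delta U+k^2qU=0\ \text{ in }\Omega,\qquad\Delta U+k^2U=0\ \text{ in }\R^n\setminus\overline\Omega,\\
\partial_\nu U^-=\partial_\nu U^++\eta U\ \text{ on }\partial\Omega,\qquad U-U^i\text{ radiating}.
\end{cases}
\]
Here $-$ and $+$ denote the interior and exterior traces. The next theorem extends \cite[Theorem 4.1]{DCL} and the corresponding result of \cite{DFL} to arbitrary singular points, and to $q\in L^\infty$ in the conductive case. As in those papers, uniqueness is obtained under a non-vanishing condition on the total field.

\begin{theorem}
Let $U_1,U_2$ be total fields of two scatterers $(\Omega_j;q_j,\eta_j)$ with the same incident wave and the same far-field pattern. Let $\mathcal U$ be the unbounded component of $\R^n\setminus(\overline\Omega_1\cup\overline\Omega_2)$.
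\begin{itemize}
\item[(a)] Let $z\in\partial\Omega_2\setminus\overline\Omega_1$ be singular, with $B_h(z)\setminus\overline\Omega_2\subset\mathcal U$ for some $h>0$. If $\eta_2$ and $q_2-1$ satisfy {\rm(i)} or {\rm(ii)} of Theorem \ref{thm:main} at $z$, then $U_2(x)\to0$ as $x\to z$ in $\mathcal U$.
\item[(b)] Let $\Omega_1,\Omega_2$ be convex polytopes and $|\eta_j|\ge\eta_0>0$. Suppose that, for $j=1,2$, there is no vertex of $\Omega_j$ at which $U_j$ tends to zero from outside $\Omega_j$. Then $\Omega_1=\Omega_2$.
\end{itemize}
\end{theorem}

\begin{proof}
By Rellich's lemma and unique continuation, $U_1=U_2$ in $\mathcal U$. Near a point $z$ as in (a), the functions $v=U_1$ and $w=U_2$ therefore solve \eqref{eq:main} for $\Omega_2$, and $v$ is smooth. Theorem \ref{thm:main} gives $U_1(z)=0$, which proves (a).

In (b), suppose that $\Omega_1\ne\Omega_2$. After relabelling, some vertex $z$ of $\Omega_2$ lies outside $\overline\Omega_1$. The complement of the union of two compact convex sets is connected, so the same local problem holds near $z$. Corollary \ref{cor:cone} gives $U_1(z)=0$. Hence $U_2$ tends to zero at $z$ from outside, contrary to the assumption.
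\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF} H. W. Alt, L. A. Caffarelli and A. Friedman, \emph{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. 282 (1984), 431--461.

\bibitem{B} E. Bl\aa sten, \emph{Nonradiating sources and transmission eigenfunctions vanish at corners and edges}, SIAM J. Math. Anal. 50 (2018), 6255--6270.

\bibitem{BLLW} E. Bl\aa sten, X. Li, H. Liu and Y. Wang, \emph{On vanishing and localizing of transmission eigenfunctions near singular points: a numerical study}, Inverse Problems 33 (2017), 105001.

\bibitem{BL} E. Bl\aa sten and H. Liu, \emph{On vanishing near corners of transmission eigenfunctions}, J. Funct. Anal. 273 (2017), 3616--3632.

\bibitem{BPS} E. Bl\aa sten, L. P\"aiv\"arinta and J. Sylvester, \emph{Corners always scatter}, Comm. Math. Phys. 331 (2014), 725--753.

\bibitem{BP} E. Bl\aa sten and V. Pohjola, \emph{On the growth properties of interior transmission eigenfunctions near corners}, arXiv:2512.02819.

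\bibitem{BHK} O. Bondarenko, I. Harris and A. Kleefeld, \emph{The interior transmission eigenvalue problem for an inhomogeneous media with a conductive boundary}, Appl. Anal. 96 (2017), 2--22.

\bibitem{BFG} D. Bucur, A. Ferrero and F. Gazzola, \emph{On the first eigenvalue of a fourth order Steklov problem}, Calc. Var. Partial Differential Equations 35 (2009), 103--131.

\bibitem{Ca} L. A. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. Part I: Lipschitz free boundaries are $C^{1,\alpha}$}, Rev. Mat. Iberoamericana 3 (1987), 139--162.

\bibitem{CS} L. A. Caffarelli and S. Salsa, \emph{A Geometric Approach to Free Boundary Problems}, Amer. Math. Soc., 2005.

\bibitem{CV} F. Cakoni and M. S. Vogelius, \emph{Singularities almost always scatter: regularity results for non-scattering inhomogeneities}, Comm. Pure Appl. Math. 76 (2023); arXiv:2104.05058.

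\bibitem{CVsurvey} F. Cakoni and M. S. Vogelius, \emph{Transmission eigenvalues and non-scattering}, arXiv:2602.06250.

\bibitem{Da} B. E. J. Dahlberg, \emph{Estimates of harmonic measure}, Arch. Rational Mech. Anal. 65 (1977), 275--288; \emph{On the Poisson integral for Lipschitz and $C^1$-domains}, Studia Math. 66 (1979), 13--24.

\bibitem{DS} D. De Silva and O. Savin, \emph{On the boundary Harnack principle for operators with different lower order terms}, arXiv:2507.02836.

\bibitem{DDL} Y. Deng, C. Duan and H. Liu, \emph{On vanishing near corners of conductive transmission eigenfunctions}, Res. Math. Sci. 9 (2022); arXiv:2011.14226.

\bibitem{DCL} H. Diao, X. Cao and H. Liu, \emph{On the geometric structures of transmission eigenfunctions with a conductive boundary condition and applications}, Comm. Partial Differential Equations 46 (2021), 630--679; arXiv:1811.01663.

\bibitem{DFL} H. Diao, X. Fei and H. Liu, \emph{Local geometric properties of conductive transmission eigenfunctions and applications}, arXiv:2206.01933.

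\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{FH} S. Friedland and W. K. Hayman, \emph{Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions}, Comment. Math. Helv. 51 (1976), 133--161.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{JK1} D. S. Jerison and C. E. Kenig, \emph{The Neumann problem on Lipschitz domains}, Bull. Amer. Math. Soc. 4 (1981), 203--207.

\bibitem{JK2} D. S. Jerison and C. E. Kenig, \emph{Boundary behavior of harmonic functions in non-tangentially accessible domains}, Adv. Math. 46 (1982), 80--147.

\bibitem{KN} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 4 (1977), 373--391.

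\bibitem{KSS} P.-Z. Kow, M. Salo and H. Shahgholian, \emph{On scattering behavior of corner domains with anisotropic inhomogeneities}, SIAM J. Math. Anal. 56 (2024).

\bibitem{SS} M. Salo and H. Shahgholian, \emph{Free boundary methods and non-scattering phenomena}, Res. Math. Sci. 8 (2021); arXiv:2106.15154.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.

\end{thebibliography}

\end{document}
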